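\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\PM}{pm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\codim}{codim}
\newcommand{\algobox}[1]{\begin{center}\fbox{\begin{minipage}{0.9\textwidth}#1\end{minipage}}\end{center}}

\title{Counting the Zeros of a Random Polynomial Is Hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
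\maketitle

\begin{abstract}
Counting the zeros of a polynomial of degree $d\ge 3$ over $\F_2$ is \#P-complete. The problem is equivalent to computing an amplitude of an IQP circuit, and its complexity on uniformly random polynomials is a basic question in the study of quantum advantage. The interpolation arguments used for continuous ensembles do not apply to it, and average-case hardness has been open even for exact computation.

We prove such hardness for every sufficiently large constant degree. Under the randomized exponential time hypothesis, the number of zeros of a random polynomial in $n$ variables takes time $2^{\Omega(n)}$ to compute. So does predicting its lowest nontrivial bit with probability $1/2+2^{-\Omega(d)}$, and estimating the squared bias to any negligible relative error takes superpolynomial time. Under the strong form of the hypothesis, the exponent for exact counting tends to the optimal value $1$ as $d$ grows. For cubic polynomials, we show that a subexponential algorithm that is correct on 99\% of the inputs gives a worst-case algorithm with running time $2^{5n/8+o(n)}$.

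The reductions are self-correction procedures that work far beyond the list-decoding radius. One step, the decoding from a small advantage, uses an idea of Tulsiani and Wolf, in which one decodes the derivatives of a function in place of the function itself.
\end{abstract}

\section{Introduction}

A number of counting problems are known to be as hard on random inputs as in the worst case. The usual proof goes back to Lipton \cite{Lip91}. The count is a polynomial in the input whose degree is smaller than the size of the field, so its values along a random line determine its value at any chosen point. Versions of this argument cover the permanent \cite{CPS99,AA13}, random quantum circuits with continuous gate sets \cite{BFNV19,Mov23}, and algebraic forms of problems in fine-grained complexity \cite{BRSV17}.

The argument fails when the input consists of uniformly random bits and the count has high degree, since a line over $\F_2$ has only two points. One of the simplest problems of this kind is to compute the \emph{bias}
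\[
\gap(f)=\sum_{x\in\F_2^n}(-1)^{f(x)}
\]
of a polynomial $f:\F_2^n\to\F_2$ of fixed degree $d$, given its coefficients. The number of zeros of $f$ is $2^{n-1}+\gap(f)/2$. The problem is easy for $d\le2$ and \#P-complete for $d\ge3$ \cite{EK90}. The polynomial method improves on exhaustive search only slightly \cite{LPTWY17}: for cubics, the bound derived from it in \cite{DHKL20} is about $2^{0.9965n}$.

It is natural to expect that polynomials with independent uniform coefficients are among the hardest. To our knowledge, however, no superpolynomial lower bound for them has been derived from a worst-case assumption, for any fixed degree. We give such bounds in this paper.

\paragraph{A quantum computing perspective.}
The number $\gap(f)/2^n$ is an amplitude of the IQP circuit that applies one controlled-$Z$ gate for each monomial of $f$, between two layers of Hadamard gates. Bremner, Montanaro and Shepherd \cite{BMS16} conjectured that approximating $\gap(f)^2$ to a constant relative error is \#P-hard for random cubic $f$. They showed that this would rule out efficient classical sampling from these circuits unless the polynomial hierarchy collapses.

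For continuous ensembles, the analogous conjectures are supported by theorems on exact or nearly exact computation. The most robust of these that we know tolerate an error of $\exp(-n^{\delta})$ times the typical value \cite{BDFH25}. Obtaining even the exact statement for discrete ensembles such as this one is an open problem; see the survey \cite{HE23}. The closest result we know is due to Dalzell, Harrow, Koh and La Placa \cite{DHKL20}. Their reduction randomizes the linear part of a cubic and leaves its quadratic and cubic parts worst-case.

\paragraph{Connections to self-correction.}
Regard $\gap$ as a function on the space of coefficient vectors. When $d$ divides $n$, its lowest nontrivial bit is a polynomial of degree $n/d$ on this space, that is, a codeword of a Reed--Muller code of relative distance $2^{-n/d}$. An average-case algorithm gives access to this codeword with a constant fraction of errors, which is far beyond the list-decoding radius.

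Tulsiani and Wolf \cite{TW14} showed that correction is possible in this regime for codes of order two. They pass to derivatives, where the codeword becomes linear, and run the Goldreich--Levin algorithm \cite{GL89} there. Sets that are too large to write down are accessed through sampling tests with a gap between acceptance and rejection. Later algorithms of this type \cite{KLT23,BC25} also concern fixed orders, and they return \emph{some} nearby codeword. We need one particular codeword, of order growing with $n$. What makes this possible is that suitable derivatives of $\gap$ are again instances of $\gap$, in fewer variables.

\subsection{Overview of results and techniques}

We write rETH and rSETH for the randomized exponential time hypothesis and its strong form, recalled in Section~\ref{sec:prelim}. Success probabilities are taken over a uniformly random polynomial of degree at most $d$ and over the coins of the algorithm, and are required to hold for all large $n$. Note that $\E\gap(f)^2=2^n$.

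\begin{theorem}\label{thm:approx}
Let $s(n)\le n$ be an integer function, computable in time $\poly(n)$, with $0\le s(n+1)-s(n)\le1$ and $s(n)/\log n\to\infty$. Consider the task of estimating $\gap(f)^2$ to within $2^{n-s(n)/2}$ with probability $0.99$.
\begin{itemize}
\item Under rETH, there are $\alpha>0$ and $d_0$ such that for all $d\ge d_0$ the task cannot be performed in time $O(2^{\alpha s(n)})$.
\item Under rSETH, for every $\alpha<1$ there is a $d_0$ for which the same conclusion holds.
\end{itemize}
The constants $\alpha$ and $d_0$ do not depend on the function $s$.
\end{theorem}

Taking $s(n)=n$ shows that, under rSETH, exhaustive search is essentially optimal for counting the zeros of a random polynomial of large degree. Taking $s(n)$ just above $\log n$ gives superpolynomial hardness for relative errors $n^{-\omega(1)}$.

The second result allows an error probability close to $1/2$. When $d$ divides $n$, let $\PM(f)\in\F_2$ be the parity of the number of perfect matchings in the hypergraph formed by the monomials of $f$ of degree $d$. Then $\gap(f)$ is a multiple of $2^{n/d}$, and the quotient is congruent to $\PM(f)$ modulo $2$ (Lemma~\ref{lem:ax}).

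\begin{theorem}\label{thm:bit}
Under rETH, there are $\alpha>0$ and $d_0$ such that for all $d\ge d_0$, no algorithm running in time $O(2^{\alpha n})$ computes $\PM(f)$ with probability $1/2+2^{-\alpha d}$ for all large multiples $n$ of $d$. In particular, no such algorithm computes $\gap(f)$ with this probability.
\end{theorem}

The third result is a reduction from the problem to itself, valid in every degree in which the problem is hard.

\begin{theorem}\label{thm:cubic}
Let $d\ge3$, and suppose that $\gap(f)$ can be computed with probability $0.99$ in time $T(n)$. Then, with $\kappa=1/(4d-4)$, there is a bounded-error algorithm that computes $\gap(g)$ for every $g$ of degree at most $d$ in time
\[
2^{(1/2+\kappa)n+o(n)}\cdot T\big((1+d\kappa)n+o(n)\big).
\]
For $d=3$ this is $2^{5n/8+o(n)}\cdot T(11n/8+o(n))$.
\end{theorem}

Thus random cubics require exponential time as soon as the worst-case exponent for cubics exceeds $5/8$. This is a stronger assumption than rETH. We do not prove the conjecture of \cite{BMS16}, and Section~\ref{sec:discussion} describes what is missing. The proofs have three components.

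\paragraph{Derivatives impose constraints cheaply.}
Differentiating $\gap$ in the directions $h_1,\dots,h_r$ takes $2^r$ evaluations, and restricts the sum to the points where every $h_i$ equals $1$. The directions may be arbitrary, since each evaluation is at a uniformly random polynomial whenever the base point is random. A single $h_i$ of degree $d$ can express about $d/3$ clauses of a 3-CNF. For large $d$, the number of evaluations is therefore much smaller than the cost of solving the formula. The difficulty is that all $2^r$ answers must be correct.

\paragraph{Error reduction by restriction.}
If the directions are products of linear forms, the derivative is the bias of a restriction of $f$ to a subspace of codimension $dr$. Such a restriction reveals very little about any property of $f$, so a majority vote over random extensions reduces the error. Iterating drives a constant error down to an exponentially small one. The idea of amplifying through an expanding map from small instances to large ones is taken from Hirahara and Shimizu \cite{HS23}; see also \cite{CMS26}. Those works, and the reductions for the parity of clique counts in \cite{BBB19,Gol20}, concern counts of constant degree in the input.

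\paragraph{Decoding from a small advantage.}
The bit $\PM(f)$ is linear in the edges through any one vertex, and the coefficients of this linear function are smaller instances of $\PM$. We recover a list of candidates for it with the Goldreich--Levin algorithm and test them by sampling, as in \cite{TW14}. The tests call the decoder recursively. The use of downward self-reduction to choose from a list comes from work on the permanent \cite{CPS99}. In our setting the recursion branches, but it has depth only $n/d$.

\section{Preliminaries}\label{sec:prelim}

We fix $d\ge3$. Implied constants may depend on $d$ unless they are called absolute. Logarithms are to base $2$, and time bounds $T(n)\ge n$ are nondecreasing.

Let $\cP_n$ be the space of functions $\F_2^n\to\F_2$ of degree at most $d$. Let $\cH_n$ be its quotient by the functions of degree less than $d$. We identify $\cH_n$ with the set of $d$-uniform hypergraphs on $[n]$. A linear map $L:\F_2^m\to\F_2^n$ induces a map $f\mapsto f\circ L$ from $\cH_n$ to $\cH_m$.

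A \emph{solver} for a function $F$ on a finite set, with \emph{accuracy} $\Delta$ and \emph{error} $\delta$, is a randomized algorithm whose output on a uniform input $f$ is within $\Delta$ of $F(f)$ with probability at least $1-\delta$. If no accuracy is mentioned, it is $0$. The \emph{error function} $b(f)$ of the solver is its probability of failure on input $f$.

Let $\mathsf{H}(k,C,a)$ be the statement that no bounded-error randomized algorithm decides the satisfiability of $k$-CNFs with $N$ variables and at most $CN$ clauses in time $O(2^{aN})$. By the sparsification lemma \cite{IPZ01}, the two hypotheses of \cite{IP01} have the following randomized forms.
\begin{itemize}
\item rETH: $\mathsf{H}(3,C,a)$ holds for some $C$ and some $a>0$.
\item rSETH: for every $a<1$, $\mathsf{H}(k,C,a)$ holds for some $k$ and $C$.
\end{itemize}

\begin{theorem}[Goldreich--Levin \cite{GL89}]\label{thm:gl}
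Given $\eps>0$ and oracle access to $\psi:\F_2^\nu\to\{-1,1\}$, one can compute in time $\poly(\nu,1/\eps)$ a list of $O(1/\eps^2)$ vectors, where the implied constant is absolute. Each $v$ with $\E_z\,\psi(z)(-1)^{\ip{v,z}}\ge\eps$ is on the list with probability at least $1/2$.
\end{theorem}

For polynomials $h_1,\dots,h_r$ and $S\subseteq[r]$ we write $h_S=\sum_{i\in S}h_i$. Expanding the product $\prod_i(1-(-1)^{h_i(x)})$ gives the derivative identity
\begin{equation}\label{eq:der}
\sum_{S\subseteq[r]}(-1)^{|S|}\gap(f+h_S)\;=\;2^r\sum_{x:\;h_1(x)=\dots=h_r(x)=1}(-1)^{f(x)} .
\end{equation}
We also need the equality case of the divisibility theorem of Ax \cite{Ax64}.

\begin{lemma}\label{lem:ax}
If $n=dr$ and $f\in\cP_n$, then $\gap(f)\equiv2^r\PM(f)\pmod{2^{r+1}}$. Consequently $\PM$ is invariant under invertible linear changes of variables.
\end{lemma}
\begin{proof}
Identify monomials with subsets of $[n]$, and expand $(-1)^{f(x)}=\prod_e(1-2x^e)$, where $e$ runs over the monomials of $f$. After summing over $x$, a set $M$ of monomials contributes $\pm2^{|M|+n-|\bigcup M|}$. If $|M|<r$, the exponent is at least $|M|+d(r-|M|)>r$. If $|M|\ge r$, it is at least $r$, with equality exactly when $M$ is a perfect matching by monomials of degree $d$.
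\end{proof}

The last two lemmas of this section express that a random restriction of $f$ says little about $f$. Let $\pi:U\to W$ be a random surjective linear map between finite vector spaces over $\F_2$. For $b:U\to\R$ and $b':W\to\R$, put
\[
Db(g)=\E_\pi\,\E_{f\in\pi^{-1}(g)}\,b(f),\qquad D^*b'(f)=\E_\pi\,b'(\pi f).
\]
These operators are adjoint for the uniform measures, and both preserve means. We say that a linear functional $\chi$ on $U$ \emph{survives} if it vanishes on $\ker\pi$.

\begin{lemma}\label{lem:sampler}
If every $\chi\ne0$ in the Fourier support of $b$ survives with probability at most $\lambda$, then $\Var(Db)\le\lambda\Var(b)$. If every $\chi\ne0$ survives with probability at most $\lambda$, then also $\Var(D^*b')\le\lambda\Var(b')$ for all $b'$.
\end{lemma}
\begin{proof}
For fixed $\pi$, averaging over the cosets of $\ker\pi$ keeps the surviving characters and removes the others. By convexity,
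\[
\Var(Db)\le\sum_{\chi\ne0}\hat b(\chi)^2\Pr[\chi\text{ survives}].
\]
In the second case $D$ has norm at most $\sqrt\lambda$ on functions of mean zero, and hence so does its adjoint.
\end{proof}

\begin{lemma}\label{lem:survive}
Let $n=m+c$, and let $L:\F_2^m\to\F_2^n$ be a uniformly random injection, affine in (i) and (ii) and linear in (iii). Let $\chi$ be a nonzero functional on the domain of $\pi$.
\begin{itemize}
\item[(i)] If $\pi:\cP_n\to\cP_m$ is $f\mapsto f\circ L$ and $\chi(1)=0$, then $\chi$ survives with probability at most $2^{-2c}$.
\item[(ii)] If $\pi:\cP_{n+1}\to\cP_{m+1}$ is $f(x,y)\mapsto f(Lx,y)$, where $y\in\F_2$, then $\chi$ survives with probability at most $2^{-c}$.
\item[(iii)] If $\pi:\cH_n\to\cH_m$ is $f\mapsto f\circ L$, then $\chi$ survives with probability at most $2^{-dc}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\cA$ be the space of affine functions on $\F_2^n$ in (i) and (ii), and of linear functions in (iii). Put
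\[
K=\{\ell\in\cA:\ \chi(\ell p)=0\text{ for all }p\text{ of degree at most }d-1\},\qquad e=\codim K .
\]
If $\chi$ survives, then $K$ contains every $\ell\in\cA$ that vanishes on the image of $L$.

The annihilator of $K$ has a basis consisting either of evaluations at $e$ affinely independent points, or of differences along $e$ linearly independent directions. The first case occurs when $1\in\cA\setminus K$. Survival forces the image of $L$ to contain these points, or to be parallel to these directions. Either event has probability at most $2^{-ce}$. It remains to bound $e$ from below.

In each case the products $\ell p$ span the domain of $\pi$, so $e\ge1$. This proves (ii). In the other two cases, $\Lambda(\ell_1,\dots,\ell_d)=\chi(\ell_1\cdots\ell_d)$ is a nonzero multilinear form on $\cA/K$. In (iii) it is alternating, because $\ell^2=\ell$ and lower degrees are discarded. Hence $e\ge d$.

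In (i), suppose that $e=1$. Then $\Lambda=\prod_iw(\ell_i)$ for a nonzero functional $w$, and $\chi(1)=0$ gives $w(1)=0$. Choosing $\ell$ with $w(\ell)=1$, we get the contradiction
\[
1=\Lambda(\ell,\dots,\ell)=\chi(\ell)=\Lambda(\ell,1,\dots,1)=0 .
\]
So $e\ge2$.
\end{proof}

\section{From constant error to exponentially small error}\label{sec:error}

We shall reduce the error of solvers for three different functions, so we first isolate what they have in common. Let $F$ be defined on finite sets $U_n$, indexed by a set of sizes $n$ that is closed under adding $c$.

\begin{definition}\label{def:lift}
The function $F$ is \emph{$(c,q,\lambda)$-liftable} if there is a randomized procedure which, given $j\ge1$ and $g\in U_m$, produces $f_1,\dots,f_{q^j}\in U_{m+cj}$ in time $q^j\poly(m+cj)$, with the following properties.
\begin{itemize}
\item $F(g)=q^{-j}\sum_i\pm F(f_i)$, with signs known to the procedure. If $F$ takes values in $\F_2$, we require $F(g)=\sum_iF(f_i)$ instead.
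\item For each $i$ and each $b:U_{m+cj}\to[0,1]$ of mean $\delta$, we have $\E_g\big(\E[b(f_i)\mid g]\big)^2\le\delta^2+\lambda^j\delta$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:error}
Let $F$ be $(c,q,\lambda)$-liftable, let $\delta_0$ be a constant with $3q^2(\delta_0+\lambda)<1$, and put $\rho=\log(1/(q^2\lambda))$. For every $u\ge2$ one can compute an integer $J\le u/\rho+O(\log u)$ with the following property. For every size $m$, a solver on $U_{m+cJ}$ with accuracy $\Delta$, error $\delta_0$ and running time $T$ yields a solver on $U_m$ with accuracy $\Delta$, error $2^{-u}$ and running time
\[
q^J\,u^{O(\log u)}\,\big(T+\poly(m+cJ)\big).
\]
\end{theorem}
\begin{proof}
We apply the following step several times. Each application lowers the size by $cj$ and multiplies the number of calls by $Rq^j$, where $R$ is odd.

\algobox{\texttt{Restrict}$(g,j,R)$
\begin{itemize}
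\item[-] Lift $g$ to $f_1,\dots,f_{q^j}$, run the current solver on each $f_i$, and combine the answers as in Definition~\ref{def:lift}.
\item[-] Do this $R$ times independently, and output the median (the majority, for values in $\F_2$).
\end{itemize}}

Suppose that the current solver has error at most $\delta$ and error function $b$. One repetition is accurate to within $\Delta$ unless some call fails. On input $g$, this has probability at most $p(g)=\sum_i\E[b(f_i)\mid g]$. By the triangle inequality in $L^2$,
\[
\E_g\,p(g)^2\le q^{2j}(\delta^2+\lambda^j\delta).
\]

We begin with steps that have $j=1$ and $R=3$. The new error is then at most $3\,\E p^2\le3q^2(\delta_0+\lambda)\delta$. So a constant number of steps brings the error below $2^{-v_0}$, for any constant $v_0$ we like.

Now suppose that the error is at most $2^{-v}$, and let $j\ge1$ satisfy $\lambda^j\ge2^{-v}$. Inputs with $p(g)>1/4$ have measure at most $16\,\E p^2\le32\cdot2^{-v-j\rho}$. On the other inputs, Hoeffding's inequality shows that the step fails with probability at most $e^{-R/8}$. Taking $R\ge8(v+j\rho)$, the new error is at most $2^{-v'}$, where
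\[
v'=v+j\rho-6 .
\]
While $v<u$, we use the largest allowed value $j=\lfloor v/\log(1/\lambda)\rfloor$. The exception is the final step, where we use the least $j\ge1$ that gives $v'\ge u$.

If $v_0$ is large enough, each step other than the last multiplies $v$ by at least a constant greater than $1$. There are therefore $O(\log u)$ steps, each with $R=O(u)$. The final value of $v$ is less than $u+\rho$, so the sum $J$ of all the values of $j$ satisfies $J\rho\le u+O(\log u)$. The schedule does not depend on $m$, and the bound on the running time follows.
\end{proof}

To handle squared biases we introduce one more function. For $f(x,y)\in\cP_{n+1}$ with $y\in\F_2$, let $G_0(f)$ and $G_1(f)$ be the biases of $f(\cdot,0)$ and $f(\cdot,1)$. Define
\begin{equation}\label{eq:gamma}
\Gamma(f)=G_0(f)\,G_1(f)=\tfrac14\big(\gap(f)^2-\gap(f+y)^2\big).
\end{equation}
We regard such an $f$ as an input of size $n$.

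\begin{lemma}\label{lem:lifts}
The function $\gap$ is $(d,2,4^{-d})$-liftable, the function $\PM$ is $(d,2,2^{-d^2})$-liftable, and the function $\Gamma$ is $(d-1,4,2^{-(d-1)})$-liftable.
\end{lemma}
\begin{proof}
Let $L:\F_2^m\to\F_2^{m+dj}$ be an affine injection. Write its image as the set where $dj$ affine functions all equal $1$. Divide these functions into $j$ blocks of size $d$, and let $h_i$ be the product of the $i$th block. By \eqref{eq:der},
\begin{equation}\label{eq:restrict}
\gap(f\circ L)=2^{-j}\sum_{S\subseteq[j]}(-1)^{|S|}\gap(f+h_S).
\end{equation}
Each $h_S\circ L$ is a constant.

To lift $g$ for $\gap$, choose $L$ and a bit $\sigma$ at random, and choose $f$ uniformly subject to $f\circ L=g+\sigma$. Use \eqref{eq:restrict}, multiplied by $(-1)^\sigma$. Each query $f+h_S$ has the same distribution as $f$. So $\E[b(f+h_S)\mid g]=D\bar b(g)$, where $\bar b(f)=(b(f)+b(f+1))/2$. The Fourier support of $\bar b$ consists of functionals with $\chi(1)=0$, and $\Var(\bar b)\le\delta$. Lemmas~\ref{lem:sampler} and~\ref{lem:survive}(i) give the required bound.

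For $\PM$, take $L$ to be linear and $m$ a multiple of $d$. Dividing \eqref{eq:restrict} by $2^{m/d}$ and applying Lemma~\ref{lem:ax} gives
\begin{equation}\label{eq:pmrestrict}
\PM(f\circ L)=\sum_{S\subseteq[j]}\PM(f+h_S).
\end{equation}
Choose $L$ at random, and choose $f\in\cH_{m+dj}$ uniformly subject to $f\circ L=g$. Since $h_S\circ L=0$ in $\cH_m$, each query has the same distribution as $f$. We conclude by Lemma~\ref{lem:survive}(iii).

For $\Gamma$, use a random affine $L$ of codimension $(d-1)j$ and blocks of size $d-1$. Choose $f$ uniformly subject to $f(Lx,y)=g(x,y)$. Applying \eqref{eq:der} to each of the two factors of $\Gamma$,
\[
\Gamma(g)=4^{-j}\sum_{S,S'\subseteq[j]}(-1)^{|S|+|S'|}\,\Gamma\big(f+(1+y)h_S+y\,h_{S'}\big).
\]
The query indexed by $(S,S')$ is a uniform extension of $g+w$, where $w=|S|(1+y)+|S'|y$ does not depend on $L$. The conditional mean of $b$ at this query is thus $Db(g+w)$, which has the same second moment as $Db$. We conclude by Lemma~\ref{lem:survive}(ii).
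\end{proof}

\section{Solving worst-case instances}\label{sec:worst}

With an exponentially small error we can afford exponentially many queries. We use them first to test a formula, and then to compute the bias of an arbitrary polynomial.

\subsection{Testing satisfiability}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Assume $\mathsf{H}(k,C,a)$ and let $0<\alpha<a\le1$. We show that for all $d\ge d_0(k,C,a,\alpha)$ there is no algorithm for the task with running time $O(2^{\alpha s(n)})$. This gives both parts of the theorem. Suppose that there is one, and that $d\ge\max(12,k+1)$.

Let $\phi$ be a $k$-CNF with $N$ variables and at most $CN$ clauses. Put $t=\lfloor(d-1)/k\rfloor$ and $r=\lceil CN/t\rceil$. Divide the clauses into $r$ groups of size at most $t$, and let $h_i$ be the indicator that the $i$th group is satisfied. Then $h_i$ has degree at most $d-1$.

We apply Theorem~\ref{thm:error} to $\Gamma$, with $\delta_0=1/50$ and $u=r+10$. Its hypothesis holds because $48(1/50+2^{-11})<1$. Here $\rho=d-5$, so
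\[
(d-1)J\le2r+O(\log N),\qquad 4^J\le2^r\poly(N).
\]
Let $n$ be the least integer with $s(n)=N+2(d-1)J+10$, and put $m=n-1-(d-1)J$. The assumptions on $s$ ensure that, for large $N$, this $n$ exists and satisfies $n=2^{o(N)}$ and $m\ge N$.

By \eqref{eq:gamma}, two calls to the algorithm give a solver for $\Gamma$ at size $n-1$, with error $1/50$ and accuracy
\[
\Delta=2^{n-1-s(n)/2}=2^{m-N/2-5}.
\]
Theorem~\ref{thm:error} turns this into a solver at size $m$ with the same accuracy and with error $2^{-r-10}$.

Let $V\subseteq\F_2^m$ be the set of points whose first $N$ coordinates satisfy $\phi$. Choose $f\in\cP_{m+1}$ uniformly, and put $W=\sum_{x\in V}(-1)^{f(x,1)}$. By \eqref{eq:der},
\[
2^{-r}\sum_{S\subseteq[r]}(-1)^{|S|}\,\Gamma(f+y\,h_S)=G_0(f)\,W .
\]
Each of the $2^r$ queries is uniformly distributed. We can therefore estimate $G_0(f)W$ to within $\Delta$, except with probability $2^{-10}$.

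If $\phi$ is unsatisfiable, then $W=0$. Otherwise $|V|\ge2^{m-N}$. The values of $f$ at any eight distinct points are independent, since a product of seven affine functions separates any one of the points from the others. Hence
\[
\E(G_0W)^2=2^m|V|,\qquad \E(G_0W)^4\le9\,(2^m|V|)^2 .
\]
By the Paley--Zygmund inequality, $|G_0W|\ge2^{m-N/2}/\sqrt2>2\Delta$ with probability at least $1/36$.

Thus the estimate exceeds $\Delta$ in absolute value with probability at most $2^{-10}$ if $\phi$ is unsatisfiable, and at least $1/36-2^{-10}$ if it is satisfiable. A constant number of trials decides $\phi$. Since $s(n)\le N+4r+o(N)$, the running time is at most
\[
2^r\cdot4^J\cdot2^{\alpha s(n)+o(N)}\le2^{\alpha N+6r+o(N)} .
\]
When $d$ is large enough that $6C/t<a-\alpha$, this contradicts $\mathsf{H}(k,C,a)$.
\end{proof}

\subsection{Computing the bias of an arbitrary polynomial}

Random derivatives give the bias modulo a power of two. Using them to get all $n$ bits would cost $2^n$ queries. We halve the exponent by following a chain of subspaces, along which the bias at each stage predicts the leading bits of the next.

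\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
Let $g\in\cP_n$ and put $w=\lceil n/2\rceil+4$. Apply Theorem~\ref{thm:error} to $\gap$, with $\delta_0=1/100$ and $u=w+\lceil\log n\rceil+4$. Here $\rho=2d-2$, so $J\le\kappa n+O(\log n)$. For each $i\le n$ we obtain a solver on $\cP_i$ with error $2^{-u}$ and running time $2^{J+o(n)}T(n+dJ)$.

Compose $g$ with a uniformly random affine bijection of $\F_2^n$, and let $g_i\in\cP_i$ be the result of then setting the last $n-i$ variables to zero. Thus $\gap(g_n)=\gap(g)$, and $\gap(g_0)=\pm1$ is known. For independent uniform $f_1,\dots,f_w\in\cP_i$, identity \eqref{eq:der} gives
\[
\gap(g_i)\equiv-\sum_{\emptyset\ne S\subseteq[w]}(-1)^{|S|}\gap(g_i+f_S)\pmod{2^w}.
\]
Every query on the right is uniform. With probability at least $1-n2^{w-u}\ge15/16$, we therefore obtain the residues of all of $\gap(g_1),\dots,\gap(g_n)$.

Condition on the flat that defines $g_i$. The flat that defines $g_{i-1}$ is a uniformly random affine hyperplane in it. So $\gap(g_i)-2\gap(g_{i-1})$ is, up to sign, the unnormalized Fourier coefficient of $(-1)^{g_i}$ at a uniformly random nonzero frequency. By Parseval's identity, its mean square is at most $4^i/(2^i-1)\le2^{i+1}$. Markov's inequality now shows that
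\[
|\gap(g_i)-2\gap(g_{i-1})|<2^{w-1}\qquad\text{for all }i\le n,
\]
except with probability $\sum_{i\le n}2^{i+3-2w}\le1/16$.

When these inequalities hold, $\gap(g_i)$ is determined by its residue and by $\gap(g_{i-1})$. We thus recover $\gap(g)$ with probability at least $7/8$, in time $n2^w\cdot2^{J+o(n)}T(n+dJ)$.
\end{proof}

\section{Decoding one bit from a small advantage}\label{sec:bit}

In this section $n$ is a multiple of $d$, and inputs are hypergraphs. An algorithm for $\PM$ on $\cP_n$ gives one on $\cH_n$, by choosing the terms of lower degree at random. The main step towards Theorem~\ref{thm:bit} is the following.

\begin{theorem}\label{thm:advantage}
Let $2^{12-d}\le\eps\le1/2$. Suppose that an algorithm $A$ computes $\PM$ with probability $1/2+\eps$ in time $T(n)$, for all large multiples $n$ of $d$. Then $\PM$ has a solver with error $1/100$ and running time $\eps^{-O(n/d)}\poly(n)\,T(n)$, where the constant in the exponent is absolute.
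\end{theorem}

We construct the solver on $\cH_n$ from $A$ and from the solver on $\cH_{n-d}$, using exhaustive search for bounded $n$. Until the end of Section~\ref{sec:together}, assume that the solver on $\cH_{n-d}$ has error at most $1/100$, and let $b$ be its error function.

\subsection{Listing candidates for a derivative}

Write $f\in\cH_n$ as $f'+x_nQ$. Here $f'\in\cH_{n-1}$, and the $(d-1)$-uniform hypergraph $Q$ records the edges through vertex $n$. A perfect matching uses exactly one of these edges, so
\begin{equation}\label{eq:cofactor}
\PM(f'+x_nQ)=\ip{\Phi(f'),Q}.
\end{equation}
The coordinate of $\Phi(f')$ at a $(d-1)$-set $I$ is the value of $\PM$ on the hypergraph obtained from $f'$ by deleting the vertices in $I$.

Let \texttt{List}$(f')$ be the procedure that fixes random coins for $A$ and applies Theorem~\ref{thm:gl} to the function $Q\mapsto(-1)^{A(f'+x_nQ)}$. Let $\gamma(f')$ be the probability that the list contains $\Phi(f')$. For $f\in\cH_n$, let $\bar\gamma(f)$ be the average of $\gamma(f\circ L)$ over all linear injections $L:\F_2^{n-1}\to\F_2^n$.

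\begin{claim}\label{clm:list}
We have $\bar\gamma(f)\ge\eps/4$ for all but a $2^{-9}$ fraction of $f\in\cH_n$.
\end{claim}
\begin{proof}
By \eqref{eq:cofactor}, the Fourier coefficient at $\Phi(f')$ has mean at least $2\eps$ over $f'$ and the coins of $A$. It is at most $1$, so it is at least $\eps$ with probability at least $\eps$. Hence $\mu=\E\gamma\ge\eps/2$.

By Lemmas~\ref{lem:sampler} and~\ref{lem:survive}(iii), the function $\bar\gamma=D^*\gamma$ has mean $\mu$ and variance at most $2^{-d}\mu$. Chebyshev's inequality gives $\Pr[\bar\gamma<\mu/2]\le4\cdot2^{-d}/\mu\le2^{-9}$.
\end{proof}

\subsection{Testing the candidates}

Let $\ell_1,\dots,\ell_{d-1}$ be independent linear forms on $\F_2^{n-1}$, and let $\omega$ be the part of degree $d-1$ of their product. Let $L:\F_2^{n-d}\to\F_2^{n-1}$ be a linear injection onto their common kernel. Apply \eqref{eq:pmrestrict} with $j=1$ to $f'$, regarded as a hypergraph on $[n]$ in which vertex $n$ is isolated. Since that hypergraph has no perfect matching,
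\begin{equation}\label{eq:check}
\ip{\Phi(f'),\omega}=\PM(f'+x_n\omega)=\PM(f'\circ L).
\end{equation}
This suggests the following test, which we run on all the candidates at once.

\algobox{\texttt{Check}$(f',\text{list},K)$
\begin{itemize}
\item[-] Repeat $K$ times: choose independent $\ell_1,\dots,\ell_{d-1}$ and then $L$ uniformly as above, and run the solver on $f'\circ L$.
\item[-] Accept each $v$ on the list for which $\ip{v,\omega}$ differs from the solver's answer in at most $K/8$ of the repetitions.
\end{itemize}}

The injection $L$ chosen here is uniformly distributed. Call $f'$ \emph{reliable} if $\E_L\,b(f'\circ L)\le1/20$.

\begin{claim}\label{clm:check}
A uniform $f'$ is reliable with probability at least $1-7\cdot2^{-d(d-1)}$. If $f'$ is reliable, then for each fixed candidate $v$, with probability at least $1-e^{-K/100}$ the test accepts $v$ if and only if $v=\Phi(f')$.
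\end{claim}
\begin{proof}
The function $f'\mapsto\E_L\,b(f'\circ L)$ has mean at most $1/100$. By Lemmas~\ref{lem:sampler} and~\ref{lem:survive}(iii), its variance is at most $2^{-d(d-1)}/100$. Chebyshev's inequality gives the first statement.

If $v\ne\Phi(f')$, then $\ip{v-\Phi(f'),\omega}$ is a nonzero alternating form in $\ell_1,\dots,\ell_{d-1}$. The radical of a nonzero alternating form in $e$ arguments has codimension at least $e$. Fixing its first argument at random therefore leaves a nonzero form with probability at least $1-2^{-e}$. By induction, the form takes the value $1$ with probability at least $\prod_{e\ge1}(1-2^{-e})>1/4$. Conditioning on the independence of the $\ell_i$ only increases this probability.

For reliable $f'$, it follows from \eqref{eq:check} that one repetition produces a disagreement with probability at most $1/20$ if $v=\Phi(f')$, and at least $1/4-1/20=1/5$ otherwise. Both numbers are at distance $3/40$ from the threshold $1/8$, and Hoeffding's inequality completes the proof.
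\end{proof}

\subsection{Putting things together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:advantage}]
Let $R=\lceil24/\eps\rceil$ and $K=\lceil C'\log(1/\eps)\rceil$, for a large absolute constant $C'$. The solver on $\cH_n$ is as follows.

\algobox{\texttt{Solve}$(f)$
\begin{itemize}
\item[-] In each of $R$ rounds, choose a uniformly random invertible linear map $\tau$, and write $f\circ\tau=f'+x_nQ$. Run \texttt{List}$(f')$, followed by \texttt{Check}.
\item[-] If a candidate $v$ is accepted in some round, output $\ip{v,Q}$ for the first such candidate and the $Q$ of its round. Otherwise output $0$.
\end{itemize}}

By \eqref{eq:cofactor} and the invariance of $\PM$, the output is correct unless one of three events occurs.
\begin{itemize}
\item No round has $\Phi(f')$ on its list. Given $f$, the rounds are independent and each succeeds with probability $\bar\gamma(f)$. By Claim~\ref{clm:list}, this event has probability at most $2^{-9}+e^{-6}<0.005$.
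\item Some round has an unreliable $f'$. Each $f'$ is uniform, so this has probability at most $7R\,2^{-d(d-1)}<0.001$. Here we use $R\le25\cdot2^{d-12}$ and $d\ge13$.
\item Some candidate is misjudged in a round with reliable $f'$. This has probability at most $R\cdot O(\eps^{-2})\cdot e^{-K/100}<0.001$.
\end{itemize}
The error is thus at most $1/100$, which completes the induction. Each invocation makes $RK\le\eps^{-O(1)}$ recursive calls and takes additional time $\poly(n)\,T(n)$. The recursion has depth at most $n/d$.
\end{proof}

\subsection{Returning to the worst case}

\begin{lemma}\label{lem:pmworst}
Let $d\ge3$, $r=n/d$ and $J_0=r/(d^2-2)$. A solver for $\PM$ with error $1/100$ and running time $T$ gives a bounded-error algorithm that computes $\PM$ on every input in time
\[
2^{r+J_0+o(n)}\cdot T\big(n+dJ_0+o(n)\big).
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:error} to $\PM$ with $u=r+3$. Here $\rho=d^2-2$. Since $\PM$ is a polynomial of degree $r$ in the edge indicators,
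\[
\PM(g)=\sum_{\emptyset\ne S\subseteq[r+1]}\PM(g+f_S)
\]
for all $f_1,\dots,f_{r+1}\in\cH_n$. Choose these independently and uniformly. Each query is then uniform, so all the answers are correct with probability at least $3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
Assume $\mathsf{H}(3,C,a)$, and suppose that the conclusion fails for a small $\alpha$ and a large $d$. Apply Theorem~\ref{thm:advantage} with $\eps=2^{-\alpha d}$, followed by Lemma~\ref{lem:pmworst}. We get a worst-case algorithm for $\PM$ with running time $2^{O(\alpha+1/d)n+o(n)}$, where the constant in the $O(\cdot)$ is absolute. By repetition, we may assume that it errs with probability at most $2^{-2n}$.

Let $\phi$ be a 3-CNF with $N$ variables and at most $CN$ clauses. Replace the occurrences of each variable by new variables, tied together by a cycle of implications. Each variable now occurs at most three times, and there are at most $7CN$ variables and clauses in total.

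Let $O$ be the set of occurrences. Each variable \emph{selects} a truth value, together with those of its occurrences that this value makes false. Each clause selects a nonempty subset of its own occurrences. The formula is satisfiable exactly when the selections can be made so as to partition $O$.

Put $t=\lfloor(d-1)/3\rfloor$, which is at least $d/4$, and divide the variables and clauses into $r=\lceil7CN/t\rceil$ groups of size at most $t$. For each $(s_1,\dots,s_r)\in\{0,\dots,d-1\}^r$ with sum $|O|$, we form a hypergraph. Its vertex set consists of $O$ and disjoint new sets $B_i$ of sizes $d-s_i\ge1$, so it has $n=dr\le28CN+d$ vertices. Its edges are the sets $B_i\cup Z$, where $|Z|=s_i$ and $Z$ is a disjoint union of one selection for each member of group $i$.

A perfect matching must use exactly one edge containing each $B_i$. Hence $\phi$ is satisfiable if and only if one of these at most $d^r$ hypergraphs has a perfect matching.

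Given a hypergraph, keep each of its edges independently with probability $1/2$. If it has no perfect matching, then $\PM$ of the result is $0$. Otherwise $\PM$ of the result is a nonzero multilinear polynomial of degree $r$ in the random choices, and so equals $1$ with probability at least $2^{-r}$. Thus $O(2^r)$ trials for each hypergraph decide $\phi$. The total running time is
\[
2^{\,O(\alpha+(\log d)/d)\,n+o(n)},
\]
again with an absolute constant. Since $n\le28CN+d$, this is $O(2^{aN})$ when $\alpha$ is small enough and $d$ is large enough in terms of $a$ and $C$. This contradicts $\mathsf{H}(3,C,a)$.
\end{proof}

\section{Discussion}\label{sec:discussion}

The degree $d_0$ in Theorems~\ref{thm:approx} and~\ref{thm:bit} depends on the constants in the hypothesis, and we do not know how to take $d_0=3$ under rETH. A solvable system of $r$ cubic equations is satisfied by at least a $2^{-3r}$ fraction of all points. The test in Section~\ref{sec:worst}, which makes $2^r$ queries, can therefore save at most a polynomial factor over random sampling. For cubics we have to assume that the worst-case exponent exceeds a specific number. This number is $5/8$ for the bias, by Theorem~\ref{thm:cubic}, and $8/21$ for the parity of perfect matchings in 3-uniform hypergraphs, by Lemma~\ref{lem:pmworst}.

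Two further gaps separate Theorem~\ref{thm:approx} from the conjecture of \cite{BMS16}. Our relative error is negligible, where the conjecture asks for a constant. Also, our reduction starts from a problem in NP, so it says nothing about algorithms with an NP oracle, and these are what the application to sampling must exclude. Closing either gap seems to require a new idea.

\end{document}
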